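\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Multicoalescent steady flames]
{On the multicoalescent steady states of the Michelson--Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

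\begin{abstract}
We prove Denet's conjecture that the periodic Michelson--Sivashinsky equation has a multicoalescent
steady flame for every label $(n_1,\dots,n_p)$ with the optimal number of poles. The labels are
defined in the limit of a wide channel, where we classify all steady flames with $N$ poles.
Every branch is then continued, with a constant number of cusps, to all widths $1/\nu>2N-1$.
It follows that there are exponentially many steady flames, as predicted by Guidi and Marchetti.
Outside a discrete set of widths their number is also at most exponential, and exponentially many
of them travel at the maximal speed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
This paper is concerned with the Michelson--Sivashinsky equation on $\T:=\R/2\pi\Z$,
\begin{equation}\label{eq:MS}
\partial_tu+\tfrac12(\partial_xu)^2=\nu\,\partial_x^2u+|\partial_x|u .
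\end{equation}
Here the real valued function $u$ is the position of a flame front, $|\partial_x|$ multiplies the
$n$-th Fourier coefficient by $|n|$, and $\nu>0$. We call $L:=1/\nu$ the \emph{width}, since it is
the period measured in units of the neutral wavelength. The equation was derived in 1977
\cite{S,MS} to describe the hydrodynamic instability of premixed flames.
A \emph{steady flame} is a non-constant $u\in C^\infty(\T,\R)$, taken modulo additive constants, such
that $u(x)-Vt$ solves \eqref{eq:MS} for some speed $V$.

Equation \eqref{eq:MS} has a pole decomposition \cite{LC,TFH}, which leads to steady flames of
the form
\begin{equation}\label{eq:pole}
u=-2\nu\log\theta,\qquad\theta(x)=\prod_{j=1}^N\big(\cosh y_j-\cos(x-x_j)\big),
\end{equation}
with speed $V=2\nu N(1-\nu N)$. The points $z_j=x_j+iy_j$, $y_j>0$, are the \emph{poles} of the flame.
We will check in Section~\ref{sec:poles} that there are no other steady flames.
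The speed is maximal for the \emph{optimal} number of poles, given by $2N-1<L\le2N+1$.
Thual, Frisch and H\'enon \cite{TFH} showed that for $L>2N-1$ there is, up to translation, exactly one
\emph{coalescent} flame, whose $N$ poles lie on one vertical line. Vaynblat and Matalon \cite{VM}
showed that, among the coalescent flames, the optimal one is the linearly stable one.

Much less is known about the remaining steady flames. Guidi and Marchetti \cite{GM} introduced
flames with poles on two or more vertical lines, and predicted that their number grows
exponentially with $L$. Denet \cite{D} computed many branches numerically and labelled them by the
sizes $(n_1,\dots,n_p)$ of the successive groups of poles. He conjectured \cite[Section III]{D} that
for every width all the flames $(n_1,\dots,n_p)$ with optimal $n_1+\dots+n_p$ exist.
The existence proofs known to us concern poles on one line or on two opposite lines, periodic
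repetitions of such flames, and branches that bifurcate from the flat front
(see \cite{TFH,GM} and the recent paper \cite{CGS}).

Three definitions are needed for our statements. We write $\Sc_N(L)$ for the set of steady flames of
width $L$ with $N$ poles, modulo translations in $x$. A \emph{necklace} of weight $N$ is a sequence
$\nn=(n_1,\dots,n_p)$ of positive integers with sum $N$, modulo cyclic permutations. Necklaces
correspond to the non-empty subsets of $\Z/N\Z$ modulo rotations, so there are at least $(2^N-1)/N$
of them. Finally, a \emph{cusp} of a steady flame with $N$ poles is a point of $\T$ at which
\begin{equation}\label{eq:cusp}
u'=0\quad\text{and}\quad-u''>2(1-\nu^2N^2)/\nu ,
\end{equation}
that is, a sufficiently sharp local maximum. The main result reads as follows.

\begin{Th}\label{th:main}
Let $N\ge1$.
\begin{itemize}
\item[(i)] There is $L_N>2N-1$ such that for $L\ge L_N$ the set $\Sc_N(L)$ consists of exactly one
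flame $u_\nn(L)$ for each necklace $\nn=(n_1,\dots,n_p)$ of weight $N$. This flame depends
continuously on $L$. As $L\to\infty$ its poles, suitably translated, converge to $p$ distinct points
of $\T$, with multiplicities $n_1,\dots,n_p$ in cyclic order.
\item[(ii)] For every $L>2N-1$ and every such necklace there is a flame in $\Sc_N(L)$ that is joined
to the branch $u_\nn$ by a continuous path of steady flames with $N$ poles and widths $\ge L$.
All flames on this path have exactly $p$ cusps.
\item[(iii)] There is a finite set $\Ec_N$ of algebraic numbers such that, for $L\notin\Ec_N$, the
flames in {\rm(ii)} can be chosen pairwise distinct.
\end{itemize}
\end{Th}

For the optimal $N$, item (ii) is Denet's conjecture. Together with an upper bound proved along
the way, item (iii) gives the order of growth of the number of steady flames.

\begin{Coro}\label{coro:count}
There is a set $\Ec$ of algebraic numbers, finite in every bounded interval, with the following
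property. If $L>1$ and $L\notin\Ec$, then up to translation there are at most $4^L$ steady flames of
width $L$, and at least $2^{(L-1)/2}/(L+1)$ of them have the maximal speed.
\end{Coro}

\begin{Rem}
In \cite{D} the labels describe computed branches and have no formal definition. We read the label
of a branch from its limit as $L\to\infty$. It cannot be defined by exact vertical alignment
of each group of poles, which fails in general (Remark~\ref{rem:tilt}).
\end{Rem}

\begin{Rem}
We do not prove that for $2N-1<L<L_N$ each label gives only one flame, nor that the paths in {\rm(ii)}
are monotone in $L$. The stability of these flames is not addressed.
\end{Rem}

If the density of poles is small, the label can be read from the flame itself, and no width has
to be excluded.

\begin{Prop}\label{prop:dilute}
There is an absolute constant $K>2$ such that the following holds for all $N\ge1$ and $L\ge KN$.
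Every flame in $\Sc_N(L)$ has only non-degenerate critical points, its local maxima are its cusps,
and no pole lies on a vertical line through a local minimum. For a flame as in
Theorem~\ref{th:main}\,{\rm(ii)}, the numbers of poles between consecutive such lines are
$n_1,\dots,n_p$.
\end{Prop}

Thus for \emph{every} $L\ge K$ there are at least $(2^N-1)/N$ steady flames, with
$N=\lfloor L/K\rfloor$. Moreover, for $L\ge6K$ the necklace $(1,2,3)$ gives a flame with no axis of
symmetry, whereas all the flames found in \cite{D} are symmetric.

The papers \cite{GM,D} pay special attention to even flames, which solve the Neumann problem on
$[0,\pi]$. These are exponentially numerous as well.

\begin{Prop}\label{prop:even}
Let $M\ge1$, $L>4M-1$ and $L\notin\Ec_{2M}$. Then at least $2^{M-1}$ even functions, distinct modulo
constants, are steady flames of width $L$ with $2M$ poles.
\end{Prop}

The proofs rest on a gap in the possible curvatures of a steady flame at its critical points
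(Lemma~\ref{lem:gap}), which makes the number $p$ of cusps constant along branches. The poles are
critical points of a logarithmic energy, and in a wide channel the Morse index is $N-p$. Hence
the branches that can be connected to each other all contribute to the degree with the same sign.
The use of a discrete invariant to separate branches is familiar from \cite{CR}.
The horizontal attraction of poles and the convexity of the vertical problem come from \cite{TFH}.
The picture of cusps as weighted charges, counted by ordered partitions, appears formally in
\cite{DJ} for stretched flames.

\medskip
\noindent\emph{Notation.}
Poles are points of the cylinder $\C/2\pi\Z$, with distance $\dist$. We put $z_{N+j}:=\bar z_j$,
$\epsilon_j:=1$ and $\epsilon_{N+j}:=-1$ for $1\le j\le N$, and the indices $a,b$ run over the poles and
their conjugates. We write $\ell:=\log\theta=-u/2\nu$. We often use
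\begin{equation}\label{eq:cot}
\cot\frac{x+iy}2=\frac{\sin x-i\sinh y}{\cosh y-\cos x},\qquad
\Big|\cot\frac{x+iy}2\Big|\le\coth\frac{|y|}2 .
\end{equation}
The constants $c,C>0$ may depend on $N$, except in Section~\ref{sec:dilute}, where they are absolute.

\section{The pole equations}\label{sec:poles}
In this section we reduce the steady problem to a finite dimensional one and prove that the number
of cusps is locally constant. In terms of $\theta=e^\ell$, the equation of a steady flame is
\begin{equation}\label{eq:steady}
\theta''/\theta+L|\partial_x|\ell=\lambda,\qquad\lambda:=L^2V/2 .
\end{equation}
Given $z_1,\dots,z_N$ in the upper half-plane and $\theta$ as in \eqref{eq:pole}, set
\[
h_j(z):=i\cot\frac{z-\bar z_j}2,\qquad h:=\sum_{j=1}^Nh_j,\qquad
S(z):=\tfrac12\big(h(z)+\overline{h(\bar z)}\big).
\]
Each $h_j$ is holomorphic with positive real part on the closed upper half-plane, and
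\begin{equation}\label{eq:logder}
\frac{\theta'}{\theta}=\frac12\sum_a\cot\frac{z-z_a}2=-i(h-S).
\end{equation}
On the real line, the Fourier expansion of each factor of $\theta$ gives
\begin{equation}\label{eq:S}
S(x)=\sum_{j=1}^N\frac{\sinh y_j}{\cosh y_j-\cos(x-x_j)},\qquad|\partial_x|\ell=N-S .
\end{equation}
The sufficiency in the next statement is classical \cite{TFH}. For the necessity we continue the
solution by means of a differential equation, in the manner of Lewy \cite{Le}.

\begin{Prop}\label{prop:poles}
The steady flames of width $L$ are exactly the functions \eqref{eq:pole} whose poles are distinct
and satisfy
\begin{equation}\label{eq:system}
\sum_{b\ne a}\cot\frac{z_a-z_b}2=-i\epsilon_aL,\qquad1\le a\le2N .
\end{equation}
For such a flame $1\le N<L$, $\lambda=N(L-N)$, and
\begin{equation}\label{eq:ODE}
\theta''+N^2\theta=LS\theta,\qquad\theta''+iL\theta'+(N^2-Lh)\theta=0 .
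\end{equation}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:poles}]
Let $u$ be a steady flame and let $w(z):=\sum_{n\ge1}n\,\widehat\ell(n)e^{inz}$. This function is
holomorphic in the upper half-plane, bounded and continuous up to $\R$, and tends to $0$ as
$\im z\to\infty$. Since $|\partial_x|\ell=2w+i\ell'$ on $\R$, equation \eqref{eq:steady} becomes
\begin{equation}\label{eq:linear}
\theta''+iL\theta'+(2Lw-\lambda)\theta=0 .
\end{equation}
We regard this as a linear equation for $\theta$. Picard iteration along segments issued from $0$
extends $(\theta,\theta')$ continuously to the closed upper half-plane and holomorphically to its
interior. Gronwall's lemma on vertical lines gives $|\theta(z)|\le Ae^{A\im z}$ for some $A>0$.
By Schwarz reflection $\theta$ is a periodic entire function of exponential type, hence a
trigonometric polynomial, of some degree $N\ge1$. Being positive on $\R$, it is a positive multiple
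of the product in \eqref{eq:pole}.

By uniqueness for \eqref{eq:linear}, the zeros $z_j$ are simple, and $\theta''(z_j)/\theta'(z_j)=-iL$.
This is \eqref{eq:system} for $a=j$, and the other equations follow by conjugation. Dividing
\eqref{eq:linear} by $\theta$ and letting $\im z\to\infty$ we find $\lambda=N(L-N)$. By \eqref{eq:steady},
$\lambda$ is the mean value of $(\ell')^2$, so $N<L$.

Conversely, assume \eqref{eq:system}. The periodic meromorphic function $\theta''/\theta+N^2-LS$ has
at most simple poles at the $z_a$, with residues $\theta''(z_a)/\theta'(z_a)+i\epsilon_aL=0$. It tends
to $0$ as $|\im z|\to\infty$, so it vanishes. This is the first identity in \eqref{eq:ODE}.
The second one follows from \eqref{eq:logder}, and \eqref{eq:steady} follows from \eqref{eq:S}.
\end{proof}

Consider the energy
\begin{equation}\label{eq:W}
W_L(z_1,\dots,z_N):=L\sum_{j=1}^Ny_j-\sum_{1\le a<b\le2N}\log\Big|\sin\frac{z_a-z_b}2\Big| .
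\end{equation}
Its Wirtinger derivatives with respect to $z_j$ and $z_{N+j}=\bar z_j$ are
\begin{equation}\label{eq:dW}
\partial_{z_a}W_L=-\frac12\Big(i\epsilon_aL+\sum_{b\ne a}\cot\frac{z_a-z_b}2\Big),
\end{equation}
so its critical points are the solutions of \eqref{eq:system}. The energy is invariant under
permutations and real translations. We call a steady flame \emph{non-degenerate} if the kernel of the
Hessian of $W_L$ consists of the translations only. Its \emph{index} is the number of negative
eigenvalues of this Hessian.

\begin{Lem}\label{lem:bounds}
If $L>2N-1$, the poles of a flame in $\Sc_N(L)$ satisfy
\[
\dist(z_a,z_b)\ge c/L\quad(1\le a<b\le2N),\qquad y_j\le2N\artanh\frac{2N-1}L .
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
The first bound is a special case of Lemma~\ref{lem:separation}. Let $t_1\ge\dots\ge t_{2N}$ be the
imaginary parts of the $z_a$. For $m\le N$ add the equations \eqref{eq:system} of the $m$ highest
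points. Their mutual interactions cancel, and \eqref{eq:cot} gives
\[
mL\le m(2N-m)\coth\frac{t_m-t_{m+1}}2 .
\]
Hence $t_m-t_{m+1}\le2\artanh\frac{2N-1}L$. We sum over $m\le N$ and use $t_{N+1}<0$.
\end{proof}

The first bound includes $y_j\ge c/2L$. Thus the configurations of poles stay in a compact set when
$L$ stays in a compact subset of $(2N-1,\infty)$. We now come to the curvature gap.

\begin{Lem}\label{lem:gap}
Let $L>2N-1$ and let $x$ be a critical point of a flame in $\Sc_N(L)$. If $x$ is a cusp, then
$S(x)>L$. Otherwise $S(x)<L$, and in fact $S(x)\le2N^2/L$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
At a critical point \eqref{eq:ODE} gives $\ell''=LS-N^2$, so \eqref{eq:cusp} is equivalent to $S>L$.
On $\R$ we have $\ell'=\im h$ and $h_j'=\frac i2(h_j^2-1)$. The numbers $\re h_j$ are positive and
have sum $S$. Therefore
\[
\ell''=\frac12\sum_{j=1}^N\big(\re(h_j^2)-1\big)\le\frac12(S^2-N).
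\]
At a critical point it follows that
\[
S(2L-S)\le N(2N-1).
\]
Since $L^2>N(2N-1)$, the value $S=L$ is excluded. If $S<L$, then $LS\le S(2L-S)\le2N^2$.
\end{proof}

\begin{Coro}\label{coro:cusps}
The number of cusps is finite, and it is a locally constant function of $(z_1,\dots,z_N,L)$ on the
set of steady flames with $N$ poles and $L>2N-1$.
\end{Coro}

\begin{proof}[Proof of Corollary \ref{coro:cusps}]
By Lemma~\ref{lem:gap} the set of cusps is the closed set $\{\ell'=0,\ S\ge L\}$. On this set
$\ell''>L^2-N^2>0$, so it is finite. A nearby flame has exactly one critical point near each cusp, and
this point still satisfies $S>L$. No other cusps appear, because the conditions $\ell'=0$ and
$S\ge L$ pass to the limit.
\end{proof}

\section{The wide channel limit}\label{sec:wide}
In this section $N$ is fixed and $\nu\to0$. We prove the following more precise form of
Theorem~\ref{th:main}\,(i).

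\begin{Prop}\label{prop:wide}
Theorem~\ref{th:main}\,{\rm(i)} holds. For $L\ge L_N$ the flame $u_\nn(L)$ is non-degenerate, has index
$N-p$, and has exactly $p$ cusps.
\end{Prop}

Two limiting energies appear. The first describes one group of $n$ poles. For distinct
$Z_j=X_j+iY_j$ in the upper half-plane with $\sum_{j=1}^nX_j=0$, put $Z_{n+j}:=\bar Z_j$ and
\[
U_n(Z):=\sum_{j=1}^nY_j-\sum_{1\le a<b\le2n}\log|Z_a-Z_b| .
\]
On the set $X=0$, $0<Y_1<\dots<Y_n$, this function is strictly convex and tends to $+\infty$ at the
boundary and at infinity. So its restriction has a unique critical point $i\eta^{(n)}$. By the symmetry
$X\mapsto-X$ this is a critical point of $U_n$. The Hessian there is
\[
\sum_{a<b}\frac{(\delta Y_a-\delta Y_b)^2-(\delta X_a-\delta X_b)^2}{(Y_a-Y_b)^2},\qquad
\delta X_{n+j}=\delta X_j,\quad\delta Y_{n+j}=-\delta Y_j .
\]
It is positive definite in $\delta Y$ and negative definite in $\delta X$ on $\sum\delta X_j=0$.
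Hence $i\eta^{(n)}$ is non-degenerate and has index $n-1$.

The second energy describes the positions of the groups:
\[
G(\xi):=-4\sum_{1\le k<l\le p}n_kn_l\log\sin\frac{\xi_l-\xi_k}2,\qquad
0=\xi_1<\xi_2<\dots<\xi_p<2\pi .
\]
As in Stieltjes' electrostatic problem, $G$ has a positive definite Hessian and tends to $+\infty$ at
the boundary. It has a unique critical point $\xi^*$, which is a non-degenerate minimum.

\begin{proof}[Proof of Proposition \ref{prop:wide}]
There are three steps.

\medskip
(a) \emph{Construction of the branches.}
Split $\{1,\dots,N\}$ into consecutive blocks $I_1,\dots,I_p$ of sizes $n_1,\dots,n_p$. Modulo
translations we use the coordinates
\[
z_j=\xi_k+\nu Z_j\quad(j\in I_k),\qquad\xi_k\in\R,\quad\xi_1=0,\quad\sum_{j\in I_k}\re Z_j=0 .
\]
Up to an additive constant depending on $\nu$,
\begin{equation}\label{eq:split}
W_L=G(\xi)+\sum_{k=1}^pU_{n_k}\big((Z_j)_{j\in I_k}\big)+R(\xi,Z,\nu),
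\end{equation}
where $R$ is smooth up to $\nu=0$ and vanishes identically for $\nu=0$. By the implicit function
theorem, for small $\nu$ there is a unique critical point in a fixed neighborhood of
$(\xi^*,i\eta^{(n_1)},\dots,i\eta^{(n_p)})$. It depends smoothly on $\nu$, it is non-degenerate, and its
index is $\sum_k(n_k-1)=N-p$. By uniqueness, a cyclic permutation of $(n_1,\dots,n_p)$ only translates
the flame. This defines $u_\nn(L)$. Different necklaces have different limits modulo translations,
so they give different flames for small $\nu$.

\medskip
(b) \emph{There are no other flames.}
It is enough to show that every sequence of flames with $N$ poles and $\nu\to0$ has a subsequence
lying on one of these branches. By Lemma~\ref{lem:bounds}, $y_j=O(\nu)$. Along a subsequence all $x_j$
converge in $\T$. We group the poles according to their limits, number the groups in cyclic order,
and use the coordinates of (a).

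Let $\delta\to0$ be the horizontal diameter of one group, and take the real part of
\eqref{eq:system} at its rightmost pole. By \eqref{eq:cot}, the terms coming from this group and its
conjugates are non-negative, and their sum is at least $c\delta/(\delta^2+\nu^2)$. The other groups
contribute $O(1)$. Thus $\delta\le C(\delta^2+\nu^2)$, and so $\delta=O(\nu^2)$.

Along a further subsequence, the $Z_j$ therefore converge to points of the imaginary axis.
By Lemma~\ref{lem:bounds} these limits are non-zero, and distinct within each group. The limit of
$(\xi,Z)$ is a critical point of \eqref{eq:split} for $\nu=0$. After ordering each group by height,
it must be $(\xi^*,i\eta^{(n_1)},\dots,i\eta^{(n_p)})$, and the uniqueness in (a) applies.

\medskip
(c) \emph{The number of cusps.}
On the branch $u_\nn$, formula \eqref{eq:S} gives
\begin{equation}\label{eq:Swide}
\frac{c\nu}{\nu^2+\rho(x)^2}\le S(x)\le\frac{C\nu}{\nu^2+\rho(x)^2},\qquad
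\rho(x):=\min_k\dist(x,\xi_k).
\end{equation}
So every cusp lies within $O(\nu)$ of some $\xi_k$. On the other hand,
\[
\nu\,\ell'(\xi_k+\nu X)\longrightarrow\sum_{j=1}^{n_k}\frac{2X}{X^2+(\eta_j^{(n_k)})^2}
\quad\text{in }C^1_{\rm loc}(\R),
\]
and the limit has only one zero, which is simple. Hence there is exactly one critical point within
$O(\nu)$ of each $\xi_k$. At this point $S\ge cL>2N^2/L$ for large $L$, so it is a cusp by
Lemma~\ref{lem:gap}.
\end{proof}

\begin{Rem}\label{rem:tilt}
Suppose that a group with $n_k\ge2$ is exactly vertical for a sequence $\nu\to0$. By
\eqref{eq:system}, the real part of the field of the other groups vanishes at four or more points of that
vertical line, all tending to $\xi_k^*$. Hence $F(x):=\sum_{l\ne k}n_l\cot\frac{x-\xi_l^*}2$ satisfies
$F(\xi_k^*)=F''(\xi_k^*)=0$. With $c_l:=\cot\frac{\xi_k^*-\xi_l^*}2$ this says
$\sum n_lc_l=\sum n_lc_l^3=0$. For $p=3$ it forces the other two groups to have equal sizes.
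So for $\nn=(1,2,3)$ and large $L$ the groups of two and three poles are not exactly vertical.
\end{Rem}

\section{The global branches}\label{sec:global}
In this section we complete the proof of Theorem~\ref{th:main} and deduce Corollary~\ref{coro:count}
and Proposition~\ref{prop:even}. For $u\in\Sc_N(L)$ let $d(u)$ be the order of the group of translations
of $\T$ that fix $u$. This group acts freely on the poles, so $d(u)$ divides $N$.
The proof of the next lemma is deferred to Appendix~\ref{sec:appendix}.

\begin{Lem}\label{lem:generic}
For each $N\ge1$ there is a finite set $\Ec_N^0$ of algebraic numbers such that, for $L\notin\Ec_N^0$,
all flames in $\Sc_N(L)$ are non-degenerate and $\#\Sc_N(L)\le\binom{2N-1}N$.
\end{Lem}

We set $\Ec_N:=\{mL\,:\,m\text{ divides }N,\ L\in\Ec^0_{N/m}\}$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Item (i) is contained in Proposition~\ref{prop:wide}. We fix $L_0>2N-1$ and prove (ii) and (iii) at
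the width $L_0$.

\medskip
(a) \emph{The set of solutions.}
Let $\Mc$ be the set of $N$-tuples of distinct points of $\T\times(0,\infty)$ with $x_1=0$. It is an open
subset of $\T^{N-1}\times\R^N$, and we view $\nabla W_L$ as a map $\Mc\to\R^{2N-1}$. Put
\[
\Sigma:=\{(z,L)\in\Mc\times[L_0,\infty)\,:\,\nabla W_L(z)=0\}.
\]
By Lemma~\ref{lem:bounds} the projection $\Sigma\to[L_0,\infty)$ is proper. In the variables
$e^{iz_j}$ and $L$ the set $\Sigma$ is semialgebraic. It therefore has finitely many connected
components, and they are path connected \cite[Chapter 2]{BCR}.

The symmetric group acts on $\Sigma$ by permuting the poles and translating the first one back to
$x=0$. The quotient is the set of pairs $(u,L)$ with $u\in\Sc_N(L)$ and $L\ge L_0$, and such a pair has
$N!/d(u)$ preimages. The quotient also has finitely many components, all path connected.
For a union $\Kc$ of components, we write $\Kc(L)\subseteq\Sc_N(L)$ for its slice at the width $L$.

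\medskip
(b) \emph{Every branch reaches the width $L_0$.}
Let $\Kc$ be one component. By Corollary~\ref{coro:cusps}, all its flames have the same number $p$ of
cusps. Its preimage is open and closed in $\Sigma$ and proper over $[L_0,\infty)$. By homotopy
invariance, the Brouwer degree of $\nabla W_L$ on an isolating neighborhood of the preimage of
$\Kc(L)$ does not depend on $L\ge L_0$. For large $L$, Proposition~\ref{prop:wide} shows that all these
zeros are non-degenerate and have the same index $N-p$. The degree is therefore
\begin{equation}\label{eq:degree}
(-1)^{N-p}\,N!\sum_{u\in\Kc(L)}\frac1{d(u)},\qquad L\text{ large}.
\end{equation}
If $\Kc$ contains $u_\nn(L)$ for large $L$, this number is not zero. Hence $\Kc(L_0)$ is not empty,
which proves (ii).

\medskip
(c) \emph{A weighted count.}
Assume that $L_0\notin\Ec_N^0$. Then every zero of $\nabla W_{L_0}$ contributes $\pm1$ to the degree, and
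\eqref{eq:degree} gives
\begin{equation}\label{eq:weighted}
\sum_{u\in\Kc(L_0)}\frac1{d(u)}\ge\sum_{u\in\Kc(L)}\frac1{d(u)},\qquad L\text{ large}.
\end{equation}
By addition, this holds for every union of components.

\medskip
(d) \emph{Removal of the weights.}
Assume that $L_0\notin\Ec_N$, and let $m$ divide $N$. The map $u(x)\mapsto u(mx)/m$ is a bijection from
$\Sc_{N/m}(L/m)$ onto the set of $u\in\Sc_N(L)$ with $m\mid d(u)$. It multiplies $d$ by $m$ and is
continuous in $(u,L)$, so the preimage of a component $\Kc$ is a union of components.
Since $L_0/m>2N/m-1$ and $L_0/m\notin\Ec^0_{N/m}$, we can apply \eqref{eq:weighted} to this preimage.
For large $L$ we obtain
\[
\sum_{u\in\Kc(L_0),\ m\mid d(u)}\frac1{d(u)}\ \ge\sum_{u\in\Kc(L),\ m\mid d(u)}\frac1{d(u)} .
\]
Multiply by Euler's function $\varphi(m)$ and sum over the divisors $m$ of $N$. Since
$\sum_{m\mid d}\varphi(m)=d$, we get $\#\Kc(L_0)\ge\#\Kc(L)$. The right side is the number of necklaces
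whose branches lie in $\Kc$. These necklaces can thus be assigned distinct elements of $\Kc(L_0)$.
Doing so in each component proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:count}]
Let $\Ec:=\bigcup_{N\ge1}\big(\Ec_N\cap(N,\infty)\big)$, which is finite in every bounded interval, and
let $L\notin\Ec$. By Proposition~\ref{prop:poles} and Lemma~\ref{lem:generic}, the number of steady
flames is at most $\sum_{1\le N<L}4^{N-1}\le4^L$. For the optimal $N$, Theorem~\ref{th:main} provides
at least
\[
\frac{2^N-1}N\ge\frac{2^N}{2N}\ge\frac{2^{(L-1)/2}}{L+1}
\]
flames, and all of them have the maximal speed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
Let $N=2M$. We restrict $W_L$ to the configurations in which $z_1,\dots,z_M$ are distinct points of the
half-strip $0<x<\pi$, $y>0$, and $z_{M+j}=-\bar z_j$ for $1\le j\le M$. By reflection symmetry, the
critical points of the restriction are critical points of $W_L$, and they give even flames.
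Lemma~\ref{lem:bounds} keeps each pole away from its mirror image, hence from the sides of the
half-strip. So the set of these critical points is again proper over $L>2N-1$.

We repeat the proof of Proposition~\ref{prop:wide} for the restriction. In step (b), no group can
converge to $0$ or $\pi$. Indeed, such a group would contain two mirror poles of equal height, while
the rescaled heights in a group have distinct limits. So the groups have sizes
$(m_1,\dots,m_r,m_r,\dots,m_1)$ with $m_1+\dots+m_r=M$, and lie at points $\pm\xi_k$ with
$0<\xi_1<\dots<\xi_r<\pi$. The limiting energy is the sum of $2\sum_kU_{m_k}$ and of the energy $G$ of
these $2r$ points. The latter has a positive definite Hessian in $(\xi_1,\dots,\xi_r)$ and tends to
$+\infty$ at the boundary.

Thus for large $L$ each of the $\binom{M-1}{r-1}$ sequences $(m_1,\dots,m_r)$ gives $M!$ non-degenerate
critical points, with index $M-r$ and with $2r$ cusps, and there are no others. By
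Corollary~\ref{coro:cusps}, for every $L>2N-1$ the critical points with $2r$ cusps have total degree
$(-1)^{M-r}M!\binom{M-1}{r-1}$.

If $L\notin\Ec_N$, they are non-degenerate for the restriction, because the Hessian of $W_L$ commutes
with the reflection and the translations are odd under it. Hence there are at least
$\binom{M-1}{r-1}$ even flames with $2r$ cusps. It remains to sum over $1\le r\le M$.
\end{proof}

\section{The location of the poles at low density}\label{sec:dilute}
In this section we prove Proposition~\ref{prop:dilute}. All constants are absolute.

\begin{Lem}\label{lem:cone}
There is $K>2$ with the following property. Let $L\ge KN$, and let $x_0\in\R$ be a critical point,
but not a cusp, of a flame in $\Sc_N(L)$. Then $\theta$ has no zero in the cone $|\re z-x_0|\le\im z$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
We may take $x_0=0$. Let $\mathcal P$ be the set of all zeros of $\theta$ in the upper half-plane of $\C$.
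The partial fraction expansion of the cotangent gives
\[
S(z)=\sum_{q\in\mathcal P}\Big(\frac i{z-\bar q}-\frac i{z-q}\Big)
=\sum_{q\in\mathcal P}\frac{2\im q}{(z-q)(z-\bar q)} .
\]
By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:s}
s:=S(0)=\sum_{q\in\mathcal P}\frac{2\im q}{|q|^2}\le\frac{2N^2}L\le N .
\end{equation}
We first prove that
\begin{equation}\label{eq:hbound}
\re h(x+iy)\le C_0(N+1/y)\qquad\text{for }y>0,\ |x|\le y .
\end{equation}
Fix $y>0$ and let $B$ be the disc $|z-iy|\le y/2$. Call $q\in\mathcal P$ \emph{near} if
$|q-iy|\le3y/4$, and \emph{far} otherwise. If $q$ is far and $z\in B$, then
\[
|z-\bar q|\ge|z-q|\ge\tfrac13|q-iy|\ge\tfrac17\max(|q|,y).
\]
So on $B$ the far zeros contribute at most $Cs$ to $|S|$ and at most $Cs/y$ to $|S'|$.

Each near zero contributes at least $1/8y$ to \eqref{eq:s}, so there are at most $8sy$ of them.
The mean value of $1/|z-q|$ over $B$ is at most $4/y$. Hence there is a point $z\in B$ at which
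$\sum_{q\ \rm near}1/|z-q|\le32s$. A near zero contributes at most $2/|z-q|$ to $|S(z)|$ and at most
$2/|z-q|^2$ to $|S'(z)|$. At this point, therefore,
\[
|S(z)|\le Cs,\qquad|S'(z)|\le C(s/y+s^2).
\]
By \eqref{eq:logder} and the first identity in \eqref{eq:ODE},
\[
(h-S)^2=N^2-LS-i(h'-S').
\]
Since $\re h>0$, the Schwarz--Pick lemma gives $|h'(z)|\le\re h(z)/\im z\le2|h(z)|/y$.
Together with \eqref{eq:s} this yields
\[
|h(z)|^2\le C\big(N^2+N/y+|h(z)|/y\big),
\]
so that $|h(z)|\le C(N+1/y)$. The points $x+iy$ with $|x|\le y$ lie at bounded hyperbolic distance from
$z$. Harnack's inequality now gives \eqref{eq:hbound}.

Take $K:=\max(3,8C_0)$, and suppose that $x_*+iy_*\in\mathcal P$ with $|x_*|\le y_*$. By \eqref{eq:s} we
have $1/y_*\le s\le N$. Hence $\re h(x_*+iy)\le2C_0N\le L/4$ for all $y\ge y_*$. By the second identity
in \eqref{eq:ODE}, the function $\psi(y):=e^{-Ly/2}\theta(x_*+iy)$ solves
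\[
\psi''=\big(L^2/4+N^2-Lh(x_*+iy)\big)\psi,\qquad\psi(y_*)=0 .
\]
Both $\psi$ and $\psi'$ decay exponentially as $y\to\infty$, because $L>2N$. We multiply by $\bar\psi$,
integrate over $[y_*,\infty)$ and take real parts, to find
\[
\int_{y_*}^\infty\big(|\psi'|^2+N^2|\psi|^2\big)\,dy\le0 .
\]
Then $\theta$ vanishes identically, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dilute}]
Cusps are non-degenerate maxima of $u$. At any other critical point $x_0$, Lemma~\ref{lem:cone} gives
\[
\ell''(x_0)=-2\sum_{q\in\mathcal P}\re\frac1{(q-x_0)^2}<0 .
\]
So $x_0$ is a non-degenerate minimum of $u$, and there is no pole above it.

It follows that, along a path of flames with widths $\ge KN$, the minima move continuously and no
pole crosses the vertical lines through them. The numbers of poles between consecutive lines are
therefore constant, and we may compute them on the branch $u_\nn$ for very large $L$. There is one
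minimum between two consecutive cusps, and $S\le2N^2\nu$ at this point. By \eqref{eq:Swide} it stays at
a distance from the $\xi_k$ that is bounded below as $L\to\infty$. So the lines separate exactly the
groups of sizes $n_1,\dots,n_p$.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:appendix}
Here we consider \eqref{eq:system} for $L\in\C$ and for $2N$ arbitrary distinct points of $\C/2\pi\Z$,
without the condition $z_{N+j}=\bar z_j$. We call these the \emph{complex solutions}.

\begin{Lem}\label{lem:separation}
There is $c>0$, depending only on $N$, such that every complex solution satisfies
$\dist(z_a,z_b)\ge c/(1+|L|)$ for $a\ne b$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:separation}]
Put $\Lambda:=1+|L|$. If the lemma fails, there are a sequence of solutions, a set $A$ of at least two
indices, and $a_0\in A$, such that $\Lambda\dist(z_a,z_{a_0})$ tends to $0$ for $a\in A$ and is bounded
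below for $a\notin A$. Choose representatives of the $z_a$, $a\in A$, close to $z_{a_0}$. Multiply the
$a$-th equation by $z_a-z_{a_0}=o(1/\Lambda)$ and sum over $a\in A$. The right sides of
\eqref{eq:system} and the terms with $b\notin A$ are $O(\Lambda)$, so
\[
\sum_{a,b\in A,\ a<b}(z_a-z_b)\cot\frac{z_a-z_b}2\longrightarrow0 .
\]
But each term of this sum tends to $2$.
\end{proof}

Counts such as the one below are known for logarithmic potentials with generic weights \cite{V}.
Our weights are special, so we argue directly.

\begin{proof}[Proof of Lemma \ref{lem:generic}]
We normalize complex solutions by $z_1=0$. The sum of the equations \eqref{eq:system} is trivial, so
the first one can be dropped. The Jacobian matrix of all $2N$ equations in all $2N$ variables is
symmetric and annihilates $(1,\dots,1)$. Call a solution \emph{simple} if this matrix has rank
$2N-1$. Equivalently, the Jacobian of the reduced system is invertible.

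Let $L=0$. By \eqref{eq:cot}, the imaginary part of the equation of a highest point shows that all
points have the same height, so they are real. They then form a critical point of the function $G$
of Section~\ref{sec:wide} with $2N$ equal weights. Hence there is exactly one solution for each of
the $(2N-1)!$ cyclic orders, and it is simple.

The normalized solutions with $|L|\le1/2$ form a compact set. Indeed, collisions are excluded by
Lemma~\ref{lem:separation}. If the gap in height between the $m$ highest points and the others tended
to infinity, with $1\le m\le2N-1$, then adding their equations would give $m(2N-m)\le m/2$ in the
limit, which is false. By the implicit function theorem, all $L$ near $0$ therefore have the property
\begin{equation}\label{eq:property}
\text{there are exactly $(2N-1)!$ normalized solutions, and all are simple.}
\end{equation}

In the variables $\zeta_a=e^{iz_a}$ the system reads
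$\sum_{b\ne a}(\zeta_a+\zeta_b)/(\zeta_a-\zeta_b)=-\epsilon_aL$. So \eqref{eq:property} is a first order
statement about $L$ in the field $\C$, with rational coefficients. By quantifier elimination for
algebraically closed fields \cite[Section 3.2]{Ma}, it is equivalent to a Boolean combination of
polynomial equations in $L$ with rational coefficients. Since it holds on a disc, it holds outside
a finite set $\Ec_N^0$ of algebraic numbers.

Now let $L>0$ and $L\notin\Ec_N^0$. By \eqref{eq:dW}, the Hessian of $W_L$ in the variables
$(z_j,\bar z_j)$ is $-1/2$ times the Jacobian matrix above. So every $u\in\Sc_N(L)$ is non-degenerate.
If we label the poles of $u$ by $1,\dots,N$, and independently their conjugates by $N+1,\dots,2N$, we
obtain $(N!)^2/d(u)$ normalized complex solutions. Different flames give different solutions, because
a translation between two configurations of mean height zero is real. Since $d(u)\le N$,
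\[
\#\Sc_N(L)\le\frac{N\,(2N-1)!}{(N!)^2}=\binom{2N-1}N .\qedhere
\]
\end{proof}

\end{document}
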